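\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\red}{\mathrm{red}}
\newcommand{\mf}{\mathfrak}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Infinitesimally saturated subgroups in separably good characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group in separably good characteristic $p$, with Weyl group $W$. A structure theorem stated by M.~Jeannin describes the subgroup schemes of $G$ that are infinitesimally saturated for a Springer isomorphism. We show that its normality assertion is false whenever $p$ divides $|W|$, and we give a short proof of it whenever $p$ does not. We prove its second assertion, on subgroups with reductive reduced part, without any restriction. The proof combines the action of tori on a one-point homogeneous space with Euler's identity for invariant polynomials.

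\medskip
\begin{center}\textsc{Résumé}\end{center}

Nous donnons une preuve courte du théorème de structure des sous-groupes infinitésimalement saturés d'un groupe réductif. L'assertion de normalité vaut pour tous ces sous-groupes si et seulement si la caractéristique, supposée séparablement bonne, ne divise pas l'ordre du groupe de Weyl.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A \emph{group} is an affine group scheme of finite type over $k$. Subgroups, normality and stability are understood scheme-theoretically. To a group $N$ we attach:
\begin{itemize}
\item its identity component $N^0$ and the smooth connected subgroup $R=N^0_{\red}$,
\item the unipotent radical $V$ of $R$,
\item the Lie algebras $\mf n\supseteq\mf r\supseteq\mf v$ of $N$, $R$ and $V$.
\end{itemize}

In characteristic zero, $R$ and $V$ are always normal in $N$. In characteristic $p$ this fails, already for $\alpha_p\rtimes\mathbb G_m$. One may hope to restore normality by asking that nilpotent elements of $\mf n$ be integrable inside $N$. To make this precise, let $G$ be a reductive group and let $\phi$ be a Springer isomorphism, that is, a $G$-equivariant isomorphism from the nilpotent variety of $\mf g=\Lie(G)$ onto the unipotent variety of $G$. A subgroup $N\subseteq G$ is \emph{$\phi$-infinitesimally saturated} if, for each nilpotent $x\in\mf n$, the curve $t\mapsto\phi(tx)$ lies in $N$ (see \cite[Definition 4.1]{J}).

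When $\phi$ is the exponential, such subgroups were described by P.~Deligne for general linear groups in \cite[Théorème 1.7]{D}. V.~Balaji, P.~Deligne and A.~J.~Parameswaran then treated reductive groups in \cite[Theorem 2.5]{BDP}. They assume that $p$ exceeds the Coxeter number $\mathrm h(G)$, and allow $p=\mathrm h(G)$ when $R$ is reductive. In \cite[Theorem 1.1]{J}, M.~Jeannin states an extension to every separably good $p$ and every $\phi$. Its first assertion is that $R$ and $V$ are normal in $N$ and that $N/R$ is of multiplicative type. Its second assertion is point (ii) of Theorem \ref{main} below.

\emph{The first assertion is false as stated}, for two reasons. The minor one is that $N/R$ must be replaced by $N^0/R$, as in \cite{BDP}: the constant subgroup $\mathbb Z/p\mathbb Z$ of $\SL_2$ is saturated and is not of multiplicative type. The serious one is that normality itself can fail, even in very good characteristic. We prove the following statement.

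\begin{theorem}\label{main}
Suppose that $p$ is separably good for the reductive group $G$, whose Weyl group is denoted by $W$. Let $\phi$ be any Springer isomorphism and $N\subseteq G$ a $\phi$-infinitesimally saturated subgroup.
\begin{enumerate}
\item If $p$ does not divide $|W|$, then $R$ and $V$ are normal in $N$, and $N^0/R$ is of multiplicative type. For arbitrary $p$, this conclusion holds if and only if $\mf v$ is stable under $N$.
\item If $R$ is reductive, then $N^0$ has a connected central subgroup $M$ of multiplicative type such that multiplication induces an isomorphism $(M\times R)/\mu\cong N^0$, where $\mu$ is the kernel of $M\times R\to N^0$.
\end{enumerate}
\end{theorem}

The condition on $|W|$ cannot be weakened for any $G$ or any $\phi$:

\begin{proposition}\label{sharp}
Suppose that $p$ is separably good for $G$ and divides $|W|$. Then $G$ has a connected subgroup $N$, $\phi$-infinitesimally saturated for every $\phi$, for which $R=V$ is not normal in $N$.
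\end{proposition}

Thus the normality assertion of \cite{J} is proved here for exactly those pairs $(G,p)$ for which it is true. The range is larger than that of \cite{BDP}. In type $E_8$, for instance, it is $p>7$ instead of $p>30$.

The earlier proofs choose a maximal connected subgroup $H\subseteq N$ of multiplicative type. They analyse centralisers, show that $H$ and $R$ generate $N^0$, and check stability under $H$ one weight space at a time. The proof in \cite{BDP} also relies on a result of Z.~Yun on root systems. None of these steps is needed here. Our proof, which occupies section \ref{proof}, goes as follows.
\begin{itemize}
\item If $R$ is reductive, it is the kernel of the action of $N^0$ on $N^0/R$, because its tori act trivially there. Point (ii) follows.
\item If $p\nmid|W|$, then $\mf v$ is cut out in $\mf n$ by the derivatives of invariant polynomials, so it is stable under $N$.
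\item One has $V=\phi(\mf v)$. Hence $V$ is normal, and dividing by it brings us back to the reductive case.
\end{itemize}

Several ingredients are borrowed. Condition (P) below, and the statement of Proposition \ref{reductive}, come from \cite[Lemma 2.6 and Theorem 2.7]{BDP}. The nilpotence of weight vectors and the use of automorphisms of $R$ in the proof of that proposition follow \cite[Lemma 2.10 and Corollary 2.15]{BDP} and \cite[2.25]{D}. Our simplification there is the argument for normality. Lemma \ref{borel} is the cocharacter argument of \cite[Lemma 4.2]{J}. Lemma \ref{perp} is modelled on Cartan's criterion, with invariants of higher degree in place of a trace form.

Section \ref{context} lists the classical results that we use, and section \ref{springer} contains the counter-example.

\section{Context}\label{context}

\subsection{Hypotheses on the characteristic}

Reductive groups are smooth and connected. The prime $p$ is \emph{separably good} for $G$ if it is good and the simply connected cover of the derived group of $G$ is étale. Apart from ensuring that $\phi$ exists, this hypothesis is only used in Proposition \ref{sharp}. Note that if $p\nmid|W|$, then either $p\neq2$ or $G$ is a torus.

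\subsection{Reminders on groups and their Lie algebras}

An element of the Lie algebra of a group is \emph{nilpotent} if some iterate of $x\mapsto x^{[p]}$ kills it. Equivalently, it acts nilpotently in a faithful representation. A subspace is \emph{nil} if all its elements are nilpotent. The Lie algebra of a unipotent group is nil, while that of a group of multiplicative type has no non-zero nilpotent element.

Besides the basic theory of smooth groups \cite{Bo}, we use the following facts.

\begin{itemize}
\item[(F1)] Every $y\in\mf n$ can be written $y_s+y_n$ with $y_s,y_n\in\mf n$, where $\ad(y_s)$ is diagonalisable and $y_n$ is nilpotent \cite[Chapter 2, Theorem 3.5]{SF}.
\item[(F2)] A connected group whose Lie algebra has no non-zero nilpotent element is of multiplicative type (\cite[IV, \S3, 3.7]{DG}; see also \cite[Lemma 2.8]{BDP}).
\item[(F3)] The automorphism functor of a reductive group $R$ is a smooth group scheme with identity component $R/Z(R)$ \cite[XXIV, Théorème 1.3]{SGA}.
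\item[(F4)] Let $B=TU$ be a Borel subgroup of $G$, with maximal torus $T$ and unipotent radical $U$. Every $x\in\mf g$ is conjugate to some $s+u$ with $s\in\mf t$ and $u\in\mf u$ \cite[14.25]{Bo}, and $x$ is nilpotent exactly when $s=0$. There is a cocharacter $\lambda$ of $T$ with positive weights on $\mf u$, and $U(k)$ is the set of $g\in G(k)$ such that $\lambda(t)g\lambda(t)^{-1}\to1$ as $t\to0$. In particular $f(x)=f(s)$ for every $f\in k[\mf g]^G$.
\item[(F5)] (Chevalley restriction.) If $p\ne2$ or $G$ is a torus, restriction $k[\mf g]^G\to k[\mf t]^W$ is an isomorphism (\cite[II, 3.17$'$]{SS}, \cite[7.12]{Ja}).
\end{itemize}

\section{Springer isomorphisms and obstructions to normality}\label{springer}

\subsection{From Lie algebras to groups}

\begin{lemma}\label{borel}
If $U$ is the unipotent radical of a Borel subgroup of $G$, then $\phi(\mf u)\subseteq U$. Moreover $\phi(0)=1$.
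\end{lemma}

\begin{proof}
The element $\phi(0)$ is central and unipotent, hence trivial. Take $\lambda$ as in (F4) and $x\in\mf u$. Then $\lambda(t)\phi(x)\lambda(t)^{-1}=\phi(\lambda(t)\cdot x)$ tends to $\phi(0)=1$.
\end{proof}

\subsection{Obstructions when $p$ divides the order of the Weyl group}

The action of $\mu_p$ on its own algebra of functions is a familiar source of pathologies, and we claim no novelty for the group below. It lives in the case $p=\mathrm h(G)$, which \cite[Theorem 2.5]{BDP} sets aside for non-reductive $R$.

\begin{ex}\label{example}
Let $A=k[X]/(X^p-1)$, a local algebra with maximal ideal $\mf m=(X-1)$. Its group of units $A^\times=\mathbb G_m\times(1+\mf m)$ acts on $A$ by multiplication, and $\zeta\in\mu_p$ acts by the algebra automorphism $X\mapsto\zeta X$. Put
\[
\widetilde N=A^\times\rtimes\mu_p\subseteq\GL(A),\qquad N=\widetilde N\cap\SL(A)\subseteq\SL(A)\cong\SL_p.
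\]
This group has three properties.
\begin{itemize}
\item[(a)] \emph{$N$ is connected and $R=V=1+\mf m$.} Indeed $\widetilde N(k)=A^\times(k)$, and $\det(cu)=c^p$ for $c\in k^\times$ and $u\in1+\mf m$.
\item[(b)] \emph{The nilpotent elements of $\mf n$ lie in $\mf m$.} Indeed they map to zero in $\Lie(\mu_p)$, so they are nilpotent elements of $A$.
\item[(c)] \emph{$R$ is not normal in $N$.} Otherwise it would be normal in $\widetilde N$, since $\widetilde N=\mathbb G_m\cdot N$ as an fppf sheaf and $\mathbb G_m$ is central. But the universal point $\zeta$ of $\mu_p$ conjugates $X\in1+\mf m$ into $\zeta X$, whose class modulo $\mf m$ is $\zeta\neq1$.
\end{itemize}
\end{ex}

\begin{proof}[Proof of Proposition \ref{sharp}]
The prime $p$ divides the order of the Weyl group of some irreducible component of the root system. The possibilities are as follows.
\[
\begin{array}{l|cccccc}
\text{type}&A_n&B_n,C_n,D_n&E_6&E_7&E_8&F_4,G_2\\ \hline
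\text{good }p\text{ dividing }|W|&p\le n+1&2<p\le n&5&5,7&7&\text{none}\\
\text{a subdiagram}&A_n&A_{n-1}&A_5&A_6&A_7&
\end{array}
\]
In each case $G$ has a Levi subgroup $L$ of type $A_{p-1}$. In the simply connected cover of $[G,G]$, the corresponding Levi subgroup has derived group $\SL_p$. The kernel of $\SL_p\to[L,L]$ is contained in $\mu_p$, and it is étale because $p$ is separably good. So it is trivial, and we may identify $[L,L]$ with $\SL(A)$.

Let $N\subseteq\SL(A)\subseteq G$ be the group of Example \ref{example}. By (a), (b) and (c), it is enough to prove that $\phi(x)\in N$ for all $x\in\mf m$. By equivariance, $\phi(x)$ commutes with every element of $G(k)$ that fixes $x$. It therefore centralises the maximal central torus of $L$, so it lies in $L$. Being unipotent, it lies in $\SL(A)$. It also commutes with $X\in1+\mf m$, so it is $A$-linear. Hence $\phi(x)\in A^\times\cap\SL(A)\subseteq N$.
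\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item The argument of \cite[\S4.3]{J} breaks down in the proof of Lemma 4.11, where the \emph{reduced} scheme of nilpotent elements is said to be stable under $H$. A non-reduced group need not preserve the reduced part of a scheme on which it acts. In Example \ref{example} this reduced scheme is $\mf m$, and $N\cap(\mathbb G_m\times\mu_p)$ does not preserve it.
\item For $p=2$ there is a variant that can be checked at sight, namely $N=\{g\in\GL_2\mid{}^tg\,g=1\}$. Let $J$ be the matrix with all entries equal to $1$. Then $\mf n$ consists of the symmetric matrices, its nilpotent elements form the line $kJ$, and $R=1+kJ=\phi(kJ)$. The point $\mathrm{diag}(1,\zeta)$ of $N$, with $\zeta^2=1$, does not preserve this line.
\end{enumerate}
\end{remarks}

\section{$\phi$-infinitesimal saturation and proof of Theorem \ref{main}}\label{proof}

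\subsection{Two consequences of saturation}

Consider the following condition on a group $N$:
\begin{equation}\tag{P}
\text{every nilpotent element of $\mf n$ belongs to $\mf r$.}
\end{equation}
The next lemma requires no normalisation of the differential of $\phi$.

\begin{lemma}\label{saturation}
If $N\subseteq G$ is $\phi$-infinitesimally saturated, then $N$ satisfies \textup{(P)} and $\phi(\mf v)=V$.
\end{lemma}

\begin{proof}
Let $x\in\mf n$ be nilpotent. The curve $t\mapsto\phi(tx)$ in $N$ is reduced and connected and passes through $1$, so it lies in $R$. By (F4) and Lemma \ref{borel}, it also lies in the unipotent radical of a Borel subgroup of $G$. Its tangent vector $d\phi_0(x)$ is therefore a nilpotent element of $\mf r$. Let $\mf e$ be the span of the nilpotent elements of $\mf n$. We have shown that the injective linear map $d\phi_0$ sends $\mf e$ into $\mf e\cap\mf r$. Comparing dimensions gives $\mf e\subseteq\mf r$, which is (P).

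Now choose a Borel subgroup of $G$ whose unipotent radical $U$ contains $V$. Then $\phi(\mf v)$ is a closed irreducible subvariety of $R\cap U$. It contains $1$ and is stable under conjugation by $R$. So it generates a smooth connected unipotent normal subgroup of $R$, whence $\phi(\mf v)\subseteq V$. The two varieties have the same dimension, so they are equal.
\end{proof}

\subsection{A preliminary result: the reductive case}

\begin{proposition}\label{reductive}
Let $N$ be a connected group satisfying \textup{(P)}, with $R$ reductive. Then $N=M\cdot R$ as an fppf sheaf, for a connected central subgroup $M$ of multiplicative type. In particular $R$ is normal and $N/R$ is of multiplicative type.
\end{proposition}

\begin{proof}
The scheme $N/R$ has a single point, so it is the spectrum of a finite local algebra $\Lambda$, with maximal ideal $I$ say. As $R$ is smooth, $I/I^2$ is the dual of the $R$-module $\mf n/\mf r$.

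Let $T$ be a maximal torus of $R$, and let $x\in\mf n$ have weight $\chi\neq0$ under $T$. The $i$-th iterated $p$-power of $x$ has weight $p^i\chi$, so it vanishes for large $i$. By (P) we get $x\in\mf r$. Thus $T$ acts trivially on $I/I^2$, hence on every $I^j/I^{j+1}$, hence on $\Lambda$ by complete reducibility. Since $R$ is generated by its maximal tori, it acts trivially on $N/R$. It is therefore the kernel of the action of $N$ on $N/R$, and so it is normal.

As $N$ is connected, (F3) shows that conjugation maps $N$ to $R/Z(R)\subseteq\Aut(R)$. Hence $N=C\cdot R$, where $C$ is the centraliser of $R$ in $N$. Put $M=C^0$. Since $C=M\cdot C_{\red}$ and $C_{\red}\subseteq R$, we have $N=M\cdot R$. By (P), a nilpotent element of $\Lie(M)$ lies in $\mf r^T=\Lie(T)$, so it is zero. By (F2), $M$ is of multiplicative type. It commutes with itself and with $R$, so it is central.
\end{proof}

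\subsection{An infinitesimal version of Theorem \ref{main}}

In this subsection we assume that $p\nmid|W|$. Let $F$ be the space of homogeneous $G$-invariant polynomials of degree $|W|$ on $\mf g$. We write $df_y(x)$ for the derivative of $f$ at $y$ in the direction $x$.

\begin{lemma}\label{euler}
If $x\in\mf g$ satisfies $df_x(x)=0$ for all $f\in F$, then $x$ is nilpotent.
\end{lemma}

\begin{proof}
Euler's identity $df_x(x)=|W|f(x)$ shows that $F$ vanishes at $x$, hence at the element $s\in\mf t$ given by (F4). Suppose that $s\neq0$, and choose a linear form $\ell$ on $\mf t$ with no zero on the finite set $Ws$. By (F5), the product $\prod_{w\in W}\ell\circ w$ is the restriction of an element of $F$. It does not vanish at $s$, which is a contradiction.
\end{proof}

For a Lie subalgebra $\mf a\subseteq\mf g$, set
\[
\mf a^\perp=\{x\in\mf a\mid df_y(x)=0\text{ for all }y\in\mf a\text{ and all }f\in F\}.
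\]

\begin{lemma}\label{perp}
The subspace $\mf a^\perp$ is the largest nil ideal of $\mf a$. It is stable under the normaliser $N_G(\mf a)$, and hence under $\ad(z)$ for every $z\in\mf g$ such that $[z,\mf a]\subseteq\mf a$.
\end{lemma}

\begin{proof}
For $f\in F$, the polynomial $f|_{\mf a}$ is invariant under the group scheme $N_G(\mf a)$. So the map $\mf a\to k[\mf a]$ that sends $x$ to the derivative of $f|_{\mf a}$ in the direction $x$ is a morphism of $N_G(\mf a)$-modules. The intersection of the kernels of these maps is $\mf a^\perp$, which is therefore a submodule. The assertion on $z$ follows by using the point $1+\epsilon z$ of $N_G(\mf a)$ over the dual numbers. In particular $\mf a^\perp$ is an ideal of $\mf a$. It is nil by Lemma \ref{euler}, on taking $y=x$.

Conversely, let $x$ belong to a nil ideal of $\mf a$, and let $y\in\mf a$. Fix a faithful representation $E$ of $G$. By Engel's theorem the ideal has a non-zero invariant vector in each composition factor of the $\mf a$-module $E$, so it kills that factor. Hence all the elements $y+cx$, for $c\in k$, have the same characteristic polynomial on $E$. Only finitely many elements of $\mf t$ have this characteristic polynomial. By (F4), the polynomial $c\mapsto f(y+cx)$ thus takes finitely many values for each $f\in F$. So it is constant, and $df_y(x)=0$.
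\end{proof}

\begin{proposition}\label{infinitesimal}
Assume that $p\nmid|W|$ and that $N\subseteq G$ satisfies \textup{(P)}. Then $\mf v=\mf n^\perp$. In particular $\mf v$ is stable under $N$.
\end{proposition}

\begin{proof}
We first show that $\mf r$ is an ideal of $\mf n$. Write $y\in\mf n$ as $y_s+y_n$, using (F1). By (P) we have $y_n\in\mf r$, so $[y_n,\mf r]\subseteq\mf r$. The space $[y_s,\mf n]$ is spanned by vectors $x\in\mf n$ such that $[y_s,x]=cx$ with $c\ne0$. For such a vector and $f\in F$, the invariance of $f$ gives
\[
c\,df_x(x)=df_x([y_s,x])=0.
\]
So $x$ is nilpotent by Lemma \ref{euler}, and $x\in\mf r$ by (P). Hence $[y,\mf r]\subseteq\mf r$.

Now apply Lemma \ref{perp} twice. Since $\mf v$ is a nil ideal of $\mf r$, we have $\mf v\subseteq\mf r^\perp$. Since $[\mf n,\mf r]\subseteq\mf r$, the space $\mf r^\perp$ is a nil ideal of $\mf n$, so $\mf r^\perp\subseteq\mf n^\perp$. Together with (P) this gives
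\[
\mf v\subseteq\mf n^\perp\subseteq\mf r.
\]

Finally, $\mf n^\perp/\mf v$ is a nil ideal of $\mf q=\Lie(R/V)$, stable under a maximal torus $S$ of the reductive group $R/V$. It meets $\Lie(S)$ trivially, so it is a sum of root spaces. If it contained a root space $\mf q_\alpha$, then $G$ would not be a torus, so $p\neq2$. The ideal would then contain $[\mf q_\alpha,\mf q_{-\alpha}]$. This is the line of $\Lie(S)$ spanned by $h_\alpha=d\alpha^\vee(1)$, which is non-zero because $d\alpha(h_\alpha)=2$. This is impossible, so $\mf n^\perp=\mf v$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{saturation}, the groups $N$ and $N^0$ satisfy (P). Point (ii) is then Proposition \ref{reductive} applied to $N^0$.

We turn to (i). If $V$ is normal in $N$, then $\mf v$ is stable under $N$. If $p\nmid|W|$, it is stable by Proposition \ref{infinitesimal}. So it remains to assume that $\mf v$ is stable under $N$, with $p$ arbitrary, and to deduce the conclusion of (i).

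By Lemma \ref{saturation}, the isomorphism $\phi$ carries the reduced closed subscheme $\mf v$ onto the reduced closed subscheme $V$. Since $\phi$ is equivariant, $V$ is normal in $N$.

The group $N^0/V$ is connected, and its reduced part $R/V$ is reductive. As $V$ is smooth, its Lie algebra is $\mf n/\mf v$. As $\mf v$ is nil, any lift to $\mf n$ of a nilpotent element of $\mf n/\mf v$ is nilpotent. Hence $N^0/V$ satisfies (P). By Proposition \ref{reductive}, $R/V$ is normal in $N^0/V$ with quotient of multiplicative type. In other words $R$ is normal in $N^0$, and $N^0/R$ is of multiplicative type. Lastly, the normaliser of $R$ in $N$ contains $N^0$ and $N(k)$, so it equals $N$. \qed

\end{document}
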